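# A short proof of the BSD formula, up to powers of 2, for the cube sums 2p and 2p²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunri, Jha and Majumdar proved that certain curves $x^3+y^3=2p$ and $x^3+y^3=2p^2$ have rank one and satisfy the Birch–Swinnerton-Dyer (BSD) formula up to a power of 2. We give a simpler proof. The rational point is constructed without modular curves, by applying Cardano's formula to the 2-torsion of the curves $p$-isogenous to the Fermat cubic. The 3-part of the formula needs no Iwasawa theory, and no step needs a computer.

## 1. Introduction

Let $E_D$ be the elliptic curve $X^3+Y^3+DZ^3=0$ with origin $O=(1:-1:0)$. Throughout, $p\equiv 4,7\pmod 9$ is a prime such that **2 is not a cube modulo $p$**. Write $\{p,p^2\}=\{q,q'\}$ with $q\equiv4\pmod 9$. Put $E=E_{2q}$, which is the curve $y^2=x^3-27q^2$.

**Theorem.** *We have $\operatorname{ord}_{s=1}L(E,s)=\operatorname{rank}E(\mathbb Q)=1$. In particular, $2q$ is a sum of two rational cubes. The group $\mathrm{Sha}(E/\mathbb Q)$ is finite, and its order equals*
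$$\mathcal S=\frac{L'(E,1)\,|E(\mathbb Q)_{\rm tors}|^2}{\Omega_E\,\operatorname{Reg}(E)\,\prod_\ell c_\ell}$$
*up to a unit of $\mathbb Z[1/2]$.*

### Previous work

This is the main theorem of Gunri–Jha–Majumdar [GJM]. For $p\equiv2,5\pmod 9$, analogous results are due to Satgé [Sa], Cai–Shu–Tian [CST] and Kezuka–Li [KL]. For the curves $E_p$, Sylvester's conjecture was recently settled by Yin and by Burungale–Tian, after work of Elkies and Dasgupta–Voight; see [BT, DV].

A recent preprint [OA] announces the full BSD formula for every elliptic curve over $\mathbb Q$ of Selmer corank at most one. Combined with a descent, that much deeper statement would imply the Theorem. We do not use it.

### What is new

The contribution is the proof. Like [GJM], we quote an explicit Gross–Zagier formula and the general results on the $\ell$-part of BSD for $\ell\ge5$. The steps specific to this family are replaced as follows.

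1. **The point and its indivisibility (§3).** The argument of [GJM] uses modular automorphisms of $X_0(36)$, adelic Shimura reciprocity, Hilbert symbols, a congruence for eta quotients, and the numerical identification of twelve cusps and a CM value. We use one product formula on the Fermat cubic. The Galois action and the reduction modulo $p$ are read off from that formula.
2. **Descent (§4).** One short descent, given in full, replaces two quoted Selmer group computations.
3. **The complementary $L$-value (§5).** A direct congruence replaces the Burungale–Flach theorem [BF].

Several ideas are borrowed. Comparing reductions at the two primes above $p$ comes from [DV] and is also used in [GJM]. Product formulas for isogenies of Hesse cubics are known [PDFM]; we prove the one we need. The averaging in §5 follows the method of Stephens [St] and Zhao, as developed in [KL, Ke]. The use of Weber's functions in §6 goes back to Heegner, Birch and Satgé.

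## 2. Notation and quoted results

Let $\omega=e^{2\pi i/3}$, $\mathcal O=\mathbb Z[\omega]$, $K=\mathbb Q(\omega)$ and $\lambda=\sqrt{-3}$. Write $p=\varpi\bar\varpi$ with $\varpi\equiv1\pmod3$. Cube roots of real numbers are taken to be real. For $\sigma\in G_K=\operatorname{Gal}(\bar{\mathbb Q}/K)$, put $\chi_d(\sigma)=\sigma(\sqrt[3]d)/\sqrt[3]d$.

The cubic residue symbol satisfies $\overline{(\alpha/\beta)}=(\bar\alpha/\bar\beta)$, so it equals 1 on coprime rational integers. Cubic reciprocity says that $(\alpha/\beta)=(\beta/\alpha)$ for coprime $\alpha,\beta\equiv\pm1\pmod 3$. Since $(2/\varpi)=(\varpi/2)\equiv\varpi\pmod 2$, our hypothesis on 2 means that
$$\varpi\not\equiv1\pmod 2.\tag{1}$$

Let $F=E_1$ be the Fermat cubic. On each $E_D$, negation swaps $X$ and $Y$, and $[\omega](X:Y:Z)=(X:Y:\omega Z)$. The 3-torsion is cut out by $XYZ=0$, and the $\lambda$-torsion by $Z=0$. The canonical height $\hat h$ is normalized as in the BSD formula over $\mathbb Q$, so the height pairing over $K$ satisfies $\langle P,P\rangle_K=2\hat h(P)$.

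**(A) Classical facts** (see [St] and [Ke, §§1–2]). Let $D>0$ be cube-free and prime to 3.

* **(A1)** If $\alpha\equiv1\pmod3$ is prime in $\mathcal O$, then $[\alpha]$ reduces modulo $\alpha$ to the Frobenius endomorphism of $F$. Moreover $L(E_D,s)=\sum_{\alpha\equiv1\,(3)}(\alpha/D)\,\bar\alpha\,N\alpha^{-s}$.
* **(A2)** The root number of $E_D$ is $-1$ for $D=p,\,p^2,\,2q$. So $L(E_D,1)=0$ for these $D$.
* **(A3)** Let $\Omega\mathcal O$, with $\Omega>0$, be the period lattice of $y^2=4x^3-27$. The real period of $E_D$ is $\Omega_D=\Omega/\sqrt[3]D$. The number $L(E_D,1)/\Omega_D$ is rational. It is $1/3$ for $D=1$ and $1/2$ for $D=2$.
* **(A4)** $E(\mathbb Q)$ is torsion-free. Tate's algorithm gives $c_2=1$ and $c_3=c_p=3$ for $E$.

**(B) The Gross–Zagier formula** ([CST, Theorem 1.7 of the arXiv version], with $N=36$, $c=3p$). Let $\phi$ be the newform of level 36 attached to $A:y^2=x^3-1728$, which is a model of $E_2$. Let $H$ be the ring class field of $K$ of conductor $3p$, and let $\chi$ be a primitive character of $\operatorname{Gal}(H/K)$. Embed $K$ in $M_2(\mathbb Q)$, with fixed point $\tau$ in the upper half plane. Let $\mathcal R\subset M_2(\mathbb Q)$ be an order of discriminant 36 such that:

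* $\mathcal R\cap K=\mathbb Z+3p\mathcal O$;
* $\mathcal R\otimes\mathbb Z_3$ is the intersection of two maximal orders that meet $K\otimes\mathbb Q_3$ in its orders of conductor 3 and 1.

Let $\Gamma=\mathcal R\cap \mathrm{SL}_2(\mathbb Q)$, and let $f:X_\Gamma\to A$ be a nonconstant morphism over $\mathbb Q$ sending every cusp to $O$. Then $f(\tau)\in A(H)$ and
$$L'(1,\phi,\chi)=\frac{8\pi^2(\phi,\phi)}{3\sqrt3\,p\,\deg f}\sum_{\sigma,\sigma'\in\operatorname{Gal}(H/K)}\chi(\sigma/\sigma')\,\langle\sigma f(\tau),\sigma'f(\tau)\rangle_K .$$
Here $(\phi,\phi)=\iint_{X_0(36)}|\phi|^2dx\,dy$, and the Euler factor at 3 is omitted. The numerical hypotheses of [CST] hold because 2 is inert with $\operatorname{ord}_2N$ even, and 3 is ramified with $\operatorname{ord}_3c+1=\operatorname{ord}_3N$.

**(C) The primes $\ell\geq5$.** Suppose a CM elliptic curve over $\mathbb Q$ has analytic rank one. Then its Tate–Shafarevich group is finite [GZ, Kol]. The $\ell$-part of its BSD formula holds at every prime $\ell\ge5$ of good reduction [PR, Ru, Kob] or of potentially good ordinary reduction [LLT, Theorem 1.1].

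## 3. The point

### Isogenies and Cardano's formula

Consider the functions $y=Y/X$ and $z=Z/X$ on $F$. For a subgroup $C\subset F(\bar{\mathbb Q})$ of order $p$, put
$$y_C(P)=\prod_{c\in C}y(P+c),\qquad z_C(P)=\prod_{c\in C}z(P+c).$$

**Lemma 1.**

(a) *$y_C=y$ on $F[2]$.*

(b) *The map $(1:y_C:z_C)$ identifies $F/C$ with a Hesse cubic $X^3+Y^3+Z^3=3m_CXYZ$.*

(c) *If $C=F[\alpha]$ with $\alpha\in\{\varpi,\bar\varpi\}$, then $z_C=z\circ[\alpha]$.*

*Proof.* (a) Since $y(-P)=1/y(P)$, the factors indexed by $c$ and $-c$ cancel for $c\neq O$.

(b) The translations by $F[3]$ are generated by
$$(y,z)\mapsto(\omega y,\omega^2z),\qquad (y,z)\mapsto(z/y,1/y).\tag{2}$$
Since $p\equiv1\pmod 3$, they act on $(y_C,z_C)$ by the same formulas. So the function $(1+y_C^3+z_C^3)/(y_Cz_C)$ is invariant under the group $F[3]+C$, which contains all its poles. It has no pole at $O$, where $z_C$ has a simple zero and $y_C=-1$. Hence it is a constant $3m_C$.

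On $F/C$, the functions $y_C$ and $z_C$ have the same polar divisor, of degree 3. The functions $1,y_C,z_C$ are linearly independent, because they have distinct eigenvalues under the first map in (2). So they embed $F/C$ as a plane cubic.

(c) Since $[\alpha]$ is the identity on $F[3]$, the functions $y_C$ and $y\circ[\alpha]$ have the same divisor. They agree at $O$, so they are equal. Now apply the second translation in (2), which commutes with $[\alpha]$. ∎

Put $\theta=-\sqrt[3]2$. The points of order 2 on $F$ are $t_i=(1:1:\omega^i\theta)$, for $i\in\mathbb Z/3$. By Lemma 1, their images $(1:1:z_C(t_i))$ are three distinct points of the Hesse cubic. So the numbers $z_C(t_i)$ are the three roots of $T^3-3m_CT+2$. Following Cardano, write them uniquely as
$$z_C(t_i)=\omega^iU_C+\omega^{-i}V_C .\tag{3}$$
Then $U_CV_C=m_C$ and $U_C^3+V_C^3=-2=\theta^3$. We have therefore returned to the Fermat cubic:
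$$P_C:=(U_C:-\theta:V_C)\in F(\bar{\mathbb Q}).$$

Fix a prime $\mathfrak P$ of $\bar{\mathbb Q}$ above $\bar\varpi$. Its complex conjugate $\bar{\mathfrak P}$ lies above $\varpi$.

**Lemma 2.**

(a) *$P_{\omega C}=[\omega^2]P_C$.*

(b) *For $\sigma\in G_K$, we have $\sigma U_C=\chi_2(\sigma)U_{\sigma C}$ and $\sigma V_C=\chi_2(\sigma)^{-1}V_{\sigma C}$. Hence $\sigma P_C=[\chi_2(\sigma)]P_{\sigma C}$.*

(c) *There is a point $S\ne O$ in $F[\lambda]$ such that, for every $C\neq F[\varpi],F[\bar\varpi]$,*
$$P_C\equiv S\pmod{\mathfrak P},\qquad P_C\equiv-S\pmod{\bar{\mathfrak P}}.$$

*Proof.* The definition of $z_C$ gives $z_{\omega C}(t_i)=\omega^pz_C(t_{i-1})$. By (3), $U_{\omega C}=U_C$ and $V_{\omega C}=\omega^2V_C$, which proves (a). If $\sigma\theta=\omega^j\theta$, then $\sigma(z_C(t_i))=z_{\sigma C}(t_{i+j})$, which proves (b).

For (c), write $\varpi\equiv\omega^k\pmod 2$ and put $S=(\omega^k:-1:0)$. By (1), $S\ne O$. We have $F[p]=F[\varpi]\oplus F[\bar\varpi]$, and $C$ projects bijectively onto $F[\varpi]$. By (A1), $F[\bar\varpi]$ reduces to $O$ modulo $\mathfrak P$. So this projection does not change reductions. The points $t_i+c$ reduce to points of even order, where $z$ is regular. Lemma 1(c) now gives
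$$z_C(t_i)\equiv z_{F[\varpi]}(t_i)=z([\varpi]t_i)=\omega^{i+k}\theta\pmod{\mathfrak P}.$$
Thus $U_C\equiv\omega^k\theta$ and $V_C\equiv0$, that is, $P_C\equiv S$. Exchanging $\varpi$ and $\bar\varpi$ replaces $k$ by $-k$, and so replaces $S$ by $-S$. ∎

### Summing over an orbit

The group $G=(\mathcal O/p)^\times/(\mathbb Z/p)^\times$ has order $p-1$ and acts on the subgroups $C$. The symbol $\kappa(a)=(a/q)$ is a character of $G$, and
$$\kappa(\omega)=\omega^{(q^2-1)/3}=\omega^2 .$$
Each $\sigma\in G_K$ acts on $F[p]$ by a unit of $\mathcal O/p$. Let $a_\sigma\in G$ be its class. If $\sigma$ is a Frobenius element at a prime $\alpha\equiv1\pmod3$ not dividing $p$, then $a_\sigma=\alpha$ by (A1). Cubic reciprocity and Chebotarev's theorem therefore give $\kappa(a_\sigma)=\chi_q(\sigma)$ for all $\sigma$.

Identify $F(\mathbb C)$ with $\mathbb C/\mathcal O$, and let $C_1=\langle1/p\rangle$. No $aC_1$ equals $F[\varpi]$ or $F[\bar\varpi]$. Define
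$$R=\sum_{a\in\ker\kappa}P_{aC_1}.$$
Since $\kappa(\omega)=\omega^2$, Lemma 2(a) gives
$$\sum_{\kappa(a)=\epsilon}P_{aC_1}=[\epsilon]R\qquad(\epsilon\in\mu_3).\tag{4}$$
By Lemma 2(b) and (4), $\sigma R=[\chi_{2q}(\sigma)]R$ for all $\sigma\in G_K$. The points of $F$ with this property form the image of $E(K)$ under the isomorphism
$$E\to F,\qquad (X:Y:Z)\mapsto(X:Y:\sqrt[3]{2q}\,Z).$$
We identify $E(K)$ with this image. Thus $R\in E(K)$.

**Proposition 3.** *Neither $R\in E(K)$ nor $R+\bar R\in E(\mathbb Q)$ lies in $\lambda E(K)+E(K)_{\rm tors}$.*

*Proof.* Write $P\in E(K)$ as $(X:Y:\sqrt[3]{2q}\,Z)$ with $X,Y,Z\in\mathcal O$ coprime. Since $q$ is cube-free, $X$ and $Y$ are prime to $p$. So $P$ is congruent modulo $\mathfrak P$ to a unique point $r(P)\in F[\lambda]$, and modulo $\bar{\mathfrak P}$ to a unique point $r'(P)\in F[\lambda]$.

The $\mathcal O$-linear map
$$\partial=r-r':E(K)\to F[\lambda]$$
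kills $\lambda E(K)$ and $F[\lambda]$. The 3-primary torsion of $E(K)$ is $F[\lambda]$, because the other points of $E[3]$ are not $K$-rational. So $\partial$ kills all torsion.

By Lemma 2(c), $\partial R=\frac{p-1}{3}\cdot2S$. This is nonzero, since $p\not\equiv1\pmod9$. Complex conjugation swaps $\mathfrak P$ and $\bar{\mathfrak P}$ and acts as $-1$ on $F[\lambda]$, so $\partial\bar R=\partial R$. Hence $\partial(R+\bar R)=2\,\partial R\neq O$. ∎

This already proves that $2q$ is a sum of two rational cubes.

*Illustration (not used in the proof).* For $p=7$, the two summands of $R$ are approximately $(-0.9970:1.2599:-1.0030)$ and $(4.7767:1.2599:-4.8058)$. Their sum is numerically $(5:-3:-\sqrt[3]{98})$, corresponding to $98=5^3-3^3$.

## 4. Descent

**Proposition 4.** *The group $E(\mathbb Q)$ has rank one, and $\mathrm{Sha}(E/\mathbb Q)[3]=0$. If $W$ generates $E(\mathbb Q)$, then $\hat h(R)/\hat h(W)$ is rational and is a 3-adic unit.*

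*Proof.* The group $E[\lambda]\cong\mu_3$ acts on $E$ by the translations $(X:Y:Z)\mapsto(\epsilon X:\epsilon^{-1}Y:Z)$. So the $\lambda$-Selmer group of $E/K$ consists of those $a\in K^\times/K^{\times3}$ for which
$$aX^3+a^{-1}Y^3+2qZ^3=0$$
has points everywhere locally. At each prime, two of the three coefficients must have valuations congruent modulo 3. Hence $a\in\langle\omega,2,\varpi,\bar\varpi\rangle$.

Suppose a Selmer element has the form $a=\omega^i\bar\varpi^j$. At the primes $\varpi$ and 2, the valuation of $2q$ is prime to 3. So the first two terms must cancel to leading order, and $a$ is a cube modulo $\varpi$ and modulo 2.

By reciprocity, $(\bar\varpi/\varpi)$ equals its conjugate $(\varpi/\bar\varpi)$, so it is 1. Since $(\omega/\varpi)\ne1$, we get $3\mid i$. Then (1) gives $3\mid j$. So the valuations at 2 and $\varpi$ embed the Selmer group in $(\mathbb Z/3)^2$.

On the other hand, the Selmer group has order
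$$|E(K)/\lambda E(K)|\cdot|\mathrm{Sha}(E/K)[\lambda]|=3^{1+\rho}\,|\mathrm{Sha}(E/K)[\lambda]|,$$
where $\rho=\operatorname{rank}_{\mathcal O}E(K)=\operatorname{rank}E(\mathbb Q)$. Proposition 3 gives $\rho\ge1$. Hence $\rho=1$ and $\mathrm{Sha}(E/K)[3]=0$. Since $[K:\mathbb Q]=2$, also $\mathrm{Sha}(E/\mathbb Q)[3]=0$.

Let $\beta,\beta'$ be the images of $R,W$ in $E(K)/E(K)_{\rm tors}\cong\mathcal O$. Both are prime to $\lambda$ by Proposition 3, because $R+\bar R$ is a multiple of $W$. Finally, $\hat h(R)/\hat h(W)=N\beta/N\beta'$. ∎

## 5. The complementary $L$-value

Fix a valuation $v$ on $\bar{\mathbb Q}$ with $v(3)=1$.

**Proposition 5.** *$v\big(L(E_{2q'},1)/\Omega_{2q'}\big)=1$.*

*Proof.* Let $\wp$ be the Weierstrass function of $\Omega\mathcal O$, so that $\wp'^2=4\wp^3-27$. We first show that
$$v(\wp(u)-3)=4/3\quad\text{for every torsion point $u\ne0$ of order prime to 3.}\tag{5}$$
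Put $e=3/\sqrt[3]4$ and $\wp=e(1+\sqrt3\,\xi)$. After rescaling $\wp'$, the curve becomes $\eta^2=\xi^3+\sqrt3\,\xi^2+\xi$, which has good reduction at $v$. So $\xi(u)$ is integral and $v(\wp(u)-e)\ge3/2$. Since $v(e-3)=4/3$, (5) follows.

Let $\mathcal E(u)$ be the value at $s=1$ of the analytic continuation of $\sum_{b\in u+\Omega\mathcal O}\bar b\,|b|^{-2s}$. This function is odd and periodic, and it differs from the Weierstrass zeta function by an $\mathbb R$-linear function (see [Ke, §2]).

At $u_0=\Omega/3$ we have $\wp=3$, $\wp'=-9$ and $\wp''=54$. The duplication formula for the zeta function gives $-3\mathcal E(u_0)=\wp''(u_0)/2\wp'(u_0)$, so $\mathcal E(u_0)=1$. The addition formula then gives
$$\mathcal E(u_0+u)+\mathcal E(u_0-u)=2+\frac{9}{\wp(u)-3}.\tag{6}$$

For $D\mid2p^2$, let $L_D$ be $L(E_D,1)/\Omega$ with the Euler factors at 2 and $p$ removed. Put $n=-2p\equiv1\pmod 3$. Writing $\alpha=n+3c$ in (A1) gives
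$$L_D=\frac1{3n}\sum_{c\in(\mathcal O/n)^\times}\Big(\frac cD\Big)\,\mathcal E\Big(u_0+\frac{c\Omega}n\Big).$$
Sum over $D$ as follows, pair $c$ with $-c$, and use (6):
$$\sum_{k=0}^2(L_{2p^k}-L_{p^k})=\frac1n\sum_{\substack{c\in(\mathcal O/n)^\times\\ (c/p)=1}}\Big(\Big(\frac c2\Big)-1\Big)\Big(1+\frac{9}{2(\wp(c\Omega/n)-3)}\Big).\tag{7}$$
The constant 1 in the last bracket contributes $-(p-1)^2/n$, which has valuation 2. By (5), each remaining term has valuation at least $\frac12+2-\frac43=\frac76$. So (7) has valuation greater than 1.

On the left of (7), $L_p=L_{p^2}=L_{2q}=0$ by (A2). What remains is $L_{2q'}+L_2-L_1$. By (A1) and (A3),
$$L_1=\frac13\cdot\frac32\cdot\frac{N(\varpi-1)}p,\qquad L_2=\frac1{2\sqrt[3]2}\cdot\frac{N\big(\varpi-(\varpi/2)\big)}p .$$
Since $\varpi\equiv1\pmod3$ and $(\varpi/2)\neq1$, we have $v(L_1)\ge2$ and $v(L_2)=1$. Hence $v(L_{2q'})=1$. The Euler factors of $E_{2q'}$ at 2 and $p$ are trivial, and $\Omega/\Omega_{2q'}=\sqrt[3]{2q'}$ is a $v$-unit. ∎

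## 6. The height of the point

**Proposition 6.** $\displaystyle\frac{L'(E,1)}{\Omega_{2q}}\cdot\frac{L(E_{2q'},1)}{\Omega_{2q'}}=27\,\hat h(R).$

*Proof.* We apply (B), and recognize the Heegner point by its $j$-invariant.

*The character.* Every ideal prime to $3p$ has a unique generator $\alpha\equiv1\pmod 3$. The map $(\alpha)\mapsto\alpha$ identifies the ring class group of conductor $3p$ with $G$. So $\sigma\mapsto a_\sigma$ identifies $\operatorname{Gal}(H/K)$ with $G$. The character $\chi=\chi_q=\kappa$ is primitive, because $\kappa(\omega)\ne1$. We have $L(s,\phi,\chi)=L(E,s)L(E_{2q'},s)$, and its Euler factor at 3 is trivial.

*The order.* Put $\tau=p(\omega-1)$, so that $\mathbb Z+\mathbb Z\tau=\mathbb Z+p\mathcal O$ and $j(\tau)=j(F/C_1)$. Embed $K$ in $M_2(\mathbb Q)$ by
$$\tau\mapsto\begin{pmatrix}-3p&-3p^2\\1&0\end{pmatrix}.$$
The fixed point is $\tau$. Modulo 2, this matrix generates the subfield $\mathbb F_4\subset M_2(\mathbb F_2)$.

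Let $\mathcal R$ consist of the integer matrices that are diagonal modulo 3 and lie in $\mathbb F_4$ modulo 2. It has index 36 in $M_2(\mathbb Z)$, hence discriminant 36, and $\mathcal R\cap K=\mathbb Z+3p\mathcal O$. Also
$$\mathcal R\otimes\mathbb Z_3=\begin{pmatrix}\mathbb Z_3&3^{-1}\mathbb Z_3\\3\mathbb Z_3&\mathbb Z_3\end{pmatrix}\cap\begin{pmatrix}\mathbb Z_3&3\mathbb Z_3\\3^{-1}\mathbb Z_3&\mathbb Z_3\end{pmatrix}.$$
These two maximal orders meet $K\otimes\mathbb Q_3$ in $\mathbb Z_3[3\tau]$ and $\mathbb Z_3[\tau]$, as (B) requires.

*The parametrization.* The group $\Gamma$ is the intersection of $\pm\Gamma(3)$ with the subgroup of index 2 in $\mathrm{SL}_2(\mathbb Z)$, so it has index 24. These two groups fix Weber's functions $\gamma_2=\sqrt[3]j$ and $\gamma_3=\sqrt{j-1728}$, respectively. We obtain
$$f=(\gamma_2,\gamma_3):X_\Gamma\to A,$$
which sends every cusp to $O$. It is defined over $\mathbb Q$, because $\gamma_2,\gamma_3$ have rational Fourier coefficients and $\hat{\mathcal R}^\times$ contains the diagonal matrices of $\mathrm{GL}_2(\hat{\mathbb Z})$. Since $j=x^3$ has degree 6 on $A$, we have $\deg f=4$.

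*The Heegner point.* Write points of $F$ as $(U:-\theta:V)$, so that $U^3+V^3=-2$. Put $m=UV$ and $w=(U^3-V^3)/2$, so that $w^2=1-m^3$. The identity $t(t+8)^3-64(t-1)^3=(t^2-20t-8)^2$ shows that
$$g=\left(\frac{3m(m^3+8)}{m^3-1},\ \frac{\lambda^3(m^6-20m^3-8)}{w^3}\right)$$
is a morphism $F\to A$. The function $m$ has degree 6, so $x\circ g$ has degree 24 and $\deg g=12$. By Lemma 2(b), $\sigma g(P_C)=g(P_{\sigma C})$ for $\sigma\in G_K$.

The Hesse cubic with parameter $m$ has $j$-invariant $27m^3(m^3+8)^3/(m^3-1)^3$. So by Lemma 1(b), both $g(P_{C_1})$ and $f(\tau)$ are points of $A$ with $x^3=j(\tau)$. They therefore differ by an element of $\operatorname{Aut}(A)=\mu_6$. Such an automorphism is defined over $K$ and preserves heights. Hence the double sum in (B) is
$$\sum_{a,b\in G}\kappa(a/b)\,\langle g(P_{aC_1}),g(P_{bC_1})\rangle_K .$$
Now $g$ is an isogeny of degree 12 followed by a translation, and the translation drops out because $\sum_a\kappa(a)=0$. By (4), the sum equals
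$$12\sum_{\epsilon,\epsilon'\in\mu_3}\frac{\epsilon}{\epsilon'}\,\langle[\epsilon]R,[\epsilon']R\rangle_K=24\,\hat h(R)\sum_{\epsilon,\epsilon'\in\mu_3}\frac\epsilon{\epsilon'}\operatorname{Re}\frac{\epsilon}{\epsilon'}=108\,\hat h(R).$$

*The period.* The curve $X_0(36)$ is $y^2=x^3+1$, with $dx/2y=\pm2\pi i\,\phi(z)\,dz$ [CST, §2]. So $8\pi^2(\phi,\phi)$ is twice the covolume of the period lattice of $y^2=4x^3+4$. That lattice is $\nu\Omega\mathcal O$ with $\nu^6=-27/4$. Hence
$$8\pi^2(\phi,\phi)=\sqrt3\,|\nu|^2\Omega^2=3\sqrt3\,p\,\Omega_{2q}\Omega_{2q'} .$$
Substituting these values into (B), and using $L(E,1)=0$, gives the result. ∎

## 7. Proof of the Theorem

By Proposition 3, $\hat h(R)\ne0$. So $L(E,s)$ has a simple zero at $s=1$, by (A2) and Proposition 6. By Proposition 4, $E(\mathbb Q)$ has rank one. By (C), $\mathrm{Sha}(E/\mathbb Q)$ is finite.

By (A4) and Proposition 6,
$$\mathcal S=\frac{L'(E,1)}{9\,\Omega_{2q}\,\hat h(W)}=\frac{\hat h(R)}{\hat h(W)}\cdot\frac{3\,\Omega_{2q'}}{L(E_{2q'},1)} .$$
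Both factors are rational 3-adic units, by Propositions 4 and 5 and (A3). The order of $\mathrm{Sha}(E/\mathbb Q)$ is also prime to 3, by Proposition 4.

A prime $\ell\ge5$ is either a prime of good reduction for $E$, or is $p$. The reduction at $p$ is potentially good ordinary, because $p$ splits in $K$. So (C) applies to every $\ell\ge5$. The rational number $\mathcal S/|\mathrm{Sha}(E/\mathbb Q)|$ is therefore a unit at every odd prime. ∎

**Remark.** The second theorem of [GJM] is the full BSD conjecture for $E_{2q'}$. They deduce it from $L(E_{2q'},1)\ne0$ and [BF]. Proposition 5 gives this nonvanishing without Heegner points or the Gross–Zagier formula.

## References

[BF] A. Burungale, M. Flach, *The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication*, Camb. J. Math. 12 (2024), 357–415.

[BT] A. Burungale, Y. Tian, *A proof of Sylvester's conjecture*, arXiv:2609.14893.

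[CST] L. Cai, J. Shu, Y. Tian, *Cube sum problem and an explicit Gross–Zagier formula*, Amer. J. Math. 139 (2017), 785–816; arXiv:1412.1950.

[DV] S. Dasgupta, J. Voight, *Sylvester's problem and mock Heegner points*, Proc. Amer. Math. Soc. 146 (2018), 3257–3273.

[GJM] S. Gunri, S. Jha, D. Majumdar, *Explicit mock Heegner points and BSD formula on certain Mordell curves*, arXiv preprint, July 2026.

[GZ] B. Gross, D. Zagier, *Heegner points and derivatives of L-series*, Invent. Math. 84 (1986), 225–320.

[Ke] Y. Kezuka, *Tamagawa number divisibility of central L-values of twists of the Fermat elliptic curve*, arXiv:2003.02772.

[KL] Y. Kezuka, Y. Li, *A classical family of elliptic curves having rank one and the 2-primary part of their Tate–Shafarevich group non-trivial*, Doc. Math. 25 (2020), 2115–2147.

[Kob] S. Kobayashi, *The p-adic Gross–Zagier formula for elliptic curves at supersingular primes*, Invent. Math. 191 (2013), 527–629.

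[Kol] V. Kolyvagin, *Euler systems*, The Grothendieck Festschrift II, Birkhäuser, 1990, 435–483.

[LLT] Y. Li, Y. Liu, Y. Tian, *On the Birch and Swinnerton-Dyer conjecture for CM elliptic curves over Q*, arXiv:1605.01481.

[OA] OpenAI, *Exact Birch–Swinnerton-Dyer formula from low Selmer corank*, preprint, October 2026, github.com/openai/math.

[PDFM] F. L. Perez Broon, T. Dang, E. Fouotsa, D. Moody, *Isogenies on twisted Hessian curves*, J. Math. Cryptol. 15 (2021), 345–358.

[PR] B. Perrin-Riou, *Points de Heegner et dérivées de fonctions L p-adiques*, Invent. Math. 89 (1987), 455–510.

[Ru] K. Rubin, *The "main conjectures" of Iwasawa theory for imaginary quadratic fields*, Invent. Math. 103 (1991), 25–68.

[Sa] P. Satgé, *Un analogue du calcul de Heegner*, Invent. Math. 87 (1987), 425–439.

[St] N. M. Stephens, *The diophantine equation X³+Y³=DZ³ and the conjectures of Birch and Swinnerton-Dyer*, J. Reine Angew. Math. 231 (1968), 121–162.
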